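# Asymptotic stability and power growth of solitons in the nonlocal nonlinear Schrödinger equation with 𝒫𝒯-symmetric potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic stability theorem for solitons of the self-focusing and defocusing nonlocal nonlinear Schrödinger equation with exponentially decaying 𝒫𝒯-symmetric potentials. Under two conditions on the linearized operator, every small localized perturbation gives a global solution that converges uniformly to a nearby soliton. For generic perturbations the power nevertheless grows algebraically. We verify the two conditions for the defocusing generalized Scarf-II solitons of Wen and Yan, at every amplitude when the gain and loss are weak, and for gain-and-loss parameter $|w|<1/2$ when the amplitude is small.

**The nonlocal nonlinear Schrödinger equation couples the field at $x$ to the field at $-x$. Its conserved quantities do not control the size of a solution, and its free solitons can blow up after arbitrarily small perturbations. Simulations have suggested that a 𝒫𝒯-symmetric potential can support stable solitons. This paper proves that it can, and identifies the sense in which they are stable. The field relaxes uniformly to a soliton, while the outgoing radiation draws an unbounded amount of power from the self-induced gain.**

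## I. Introduction

Complex 𝒫𝒯-symmetric potentials may have real spectra [1]. In the nonlinear Schrödinger (NLS) equation they support solitons in which gain balances loss [2]. Ablowitz and Musslimani [3] placed the same symmetry in the nonlinearity and obtained the integrable nonlocal NLS (NNLS) equation

$$i\psi_t=-\psi_{xx}+g\,\psi^2(x,t)\psi^*(-x,t),\qquad g=\pm1. \tag{1}$$

Wen and Yan [4] added 𝒫𝒯-symmetric potentials to Eq. (1) and found exact solitons. They examined stability by computing linearized spectra and by finite-time simulations.

The rigorous results known to us concern the equation without a potential. Genoud [5] showed that its solitons are unstable by blow-up. Takaoka and Tamaki [6] proved that a special class of perturbations of size $\varepsilon$ stays small for a time of order $\log(1/\varepsilon)$. Inverse scattering gives global solutions for small data [7], and long-time asymptotics in which the decay rate depends on the ray $x/t$, as found by Rybalko and Shepelsky [8] (see also [9]). Most recently, Masaki, Segata and Uriya [10] obtained global existence and polynomial $L^2$ growth for a system containing Eq. (1). They treat small, exponentially localized data by energy estimates in analytic norms.

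A potential destroys integrability in general, and the resulting scattering profile need not be smooth at zero wave number. For the local NLS equation there are stability proofs that require neither property [11–13]. When the cubic term is present they rely on a decay rate $t^{-1/2}$, which fails here. To our knowledge, no soliton of the NNLS equation with a potential has been proved stable for all time.

We give such a proof. It uses modulation and scattering states as in Refs. [11,14], the factorization method of Hayashi and Naumkin [15], and a normal form in the sense of Shatah [16]. The new ingredient is an energy estimate that closes at finite regularity although the radiation decays more slowly than $t^{-1/2}$.

Section II states and proves the general theorem. Section III verifies its hypotheses for the generalized Scarf-II potential, and Section IV summarizes what is and is not covered.

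## II. 𝒫𝒯-symmetric nonlocal model and general stability theory

### A. The model and the stability theorem

Write $f^\sharp(x)=f^*(-x)$. We study

$$i\psi_t=-\psi_{xx}+U(x)\psi+g\,\psi^2\psi^\sharp,\qquad U=V+iW=U^\sharp, \tag{2}$$

where $U$ and $U'$ are continuous and decay exponentially. The $L^2$ norm is $\|\cdot\|$, and the power is $P(t)=\|\psi(t)\|^2$.

Let $\Sigma$ be the space with norm $\|f\|_{H^1}+\|xf\|$. It is an algebra on which $e^{it\partial_x^2}$ acts continuously. The usual contraction argument therefore gives a smooth local flow in $\Sigma$, and a solution continues as long as $\|\psi\|_\infty$ stays bounded.

A soliton is a solution $e^{i\omega t}\phi(x)$ with $\omega>0$ and $0\ne\phi=\phi^\sharp\in H^2$, so that

$$-\phi''+U\phi+\omega\phi+g\phi^3=0. \tag{3}$$

Its linearized operator [4] is

$$\mathcal L=\begin{pmatrix}L&g\phi^2\\-g\phi^2&-L\end{pmatrix},\qquad L=-\partial_x^2+\omega+U+2g\phi^2. \tag{4}$$

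With $e_1=(1,0)^T$, we impose two conditions.

**(S1)** The only spectrum of $\mathcal L$ outside $(-\infty,-\omega]\cup[\omega,\infty)$ is the eigenvalue $0$, with geometric multiplicity one and algebraic multiplicity two.

**(S2)** For no real $k$ does $\mathcal Ly=(\omega+k^2)y$ have a nonzero solution with $y=s_\pm e^{ik|x|}e_1+o(1)$ as $x\to\pm\infty$, where $s_\pm\in\mathbb C$.

Condition (S2) excludes embedded eigenvalues, spectral singularities and threshold resonances.

Put $L_\pm=L\pm g\phi^2$. Since $L_-\phi=0$, the kernel of $\mathcal L$ is spanned by $y_0=(\phi,-\phi)^T$. If $L_+f=0$, then $(f,f)^T$ also lies in the kernel, so $L_+$ is invertible. The implicit function theorem, applied to exponentially decaying $\sharp$-invariant functions, embeds $\phi=\phi_{\omega_0}$ in a smooth family of solitons $\phi_\omega$. The second root vector is $y_1=(\partial_\omega\phi,\partial_\omega\phi)^T$, and $\mathcal Ly_1=-y_0$.

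**Theorem 1.** *Let $g=\pm1$, and let $\phi=\phi_{\omega_0}$ satisfy (S1) and (S2). If $\|\psi(0)-\phi\|_\Sigma\le\varepsilon$ with $\varepsilon$ small enough, the solution of Eq. (2) exists for all $t\ge0$. Uniformly in $x$ and $t\ge1$, with $\xi=x/2t$,*

$$\psi=e^{i\theta(t)}\phi_{\omega_\infty}(x)+\frac{e^{ix^2/4t}}{\sqrt{2it}}\,A(\xi)\,t^{-\frac{ig}{2}A(\xi)A^*(-\xi)}+O(\varepsilon t^{-2/3}). \tag{5}$$

*Here $\theta$ is real, $\theta(t)-\omega_\infty t$ converges, $A$ is continuous and vanishes at $0$ and at infinity, and $|\omega_\infty-\omega_0|+\|A\|_\infty\le C\varepsilon$.*

*Let $\nu=\frac12\max_\xi|\mathrm{Im}[A(\xi)A^*(-\xi)]|$, so that $\nu\le C\varepsilon^2$. Then*

$$\|\psi(t)-e^{i\theta(t)}\phi_{\omega_\infty}\|_\infty\le C\varepsilon(1+t)^{-1/2+\nu},\qquad \lim_{t\to\infty}\frac{\log P(t)}{\log t}=2\nu. \tag{6}$$

*For $f$ in an open dense subset of $\Sigma$ there is $c_f>0$ such that the data $\phi+\varepsilon f$ give $\nu\ge c_f\varepsilon^2$ for all small $\varepsilon$. For these data $P(t)\to\infty$.*

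The proof occupies Sections II B–II F.

### B. Scattering states

Fix $\alpha>0$ with $4\alpha<\sqrt{\omega_0}$ such that $U$, the functions $\partial_\omega^j\phi_\omega$ for $j\le2$, and their first $x$-derivatives are $O(e^{-4\alpha|x|})$. Let $\langle x\rangle=(1+x^2)^{1/2}$, $H^m_\alpha=e^{-\alpha\langle x\rangle}H^m$ and $L^2_\alpha=H^0_\alpha$.

In terms of the Pauli matrices, $\mathcal L=\sigma_3(-\partial_x^2+\omega+\mathcal V)$ with $\mathcal V^T=\mathcal V$. Hence $\mathcal L$ is symmetric for the bilinear form $[y,f]=\int y^T\sigma_3f\,dx$. It anticommutes with the antilinear map $\mathcal C(f_1,f_2)=(f_2^\sharp,f_1^\sharp)$.

Choose a smooth real $\chi$ with $\chi(x)+\chi(-x)=1$ and $\chi(x)=1$ for $x\ge1$. The indices $j,l=\pm$ label the two ends of the line.

**Lemma 1.** *Assume (S1) and (S2). For real $k$, the equation $\mathcal LE_j=(\omega+k^2)E_j$ has a unique solution of the form*

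$$E_j(x,k)=\sum_l\chi(lx)\big(\delta_{jl}e^{-iklx}+S_{jl}(k)e^{iklx}\big)e_1+r_j(x,k),\qquad r_j\in H^2_\alpha. \tag{7}$$

*For each $m\ge0$,*

$$|\partial_k^m(S-\sigma_1)|+\|\partial_k^mr_j\|_{L^2_\alpha}\lesssim\langle k\rangle^{-1},\qquad \|\partial_k^mr_j\|_{H^1_\alpha}\lesssim1. \tag{8}$$

*Moreover $S(0)=-I$, $r_j(\cdot,0)=0$, $S^T=S$, and $E_j(k)=\sum_lS_{jl}(k)E_l(-k)$.*

*Conditions (S1) and (S2) and these bounds hold uniformly for all solitons whose $(\omega,U,\phi)$ are close to the given ones, with $U$ and $\phi$ measured in $e^{-4\alpha|x|}L^\infty$.*

*Proof.* For $|\mathrm{Im}\,k|\le\alpha/2$, define an analytic family $\mathcal A(k):H^2_\alpha\times\mathbb C^2\to L^2_\alpha$ by

$$\mathcal A(k)(r,s)=\sigma_3(\mathcal L-\omega-k^2)\Big(r+\sum_ls_l\chi(lx)e^{iklx}e_1\Big). \tag{9}$$

By variation of constants, its kernel consists of the solutions in (S2) when $k$ is real, and of the $L^2$ eigenfunctions when $\mathrm{Im}\,k>0$.

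First take $\mathcal V=0$ and $k\ne0$. The inverse is componentwise convolution with $ie^{ik|x|}/2k$ and $e^{-\kappa|x|}/2\kappa$, where $\kappa^2=2\omega+k^2$. For a right side $F$, this gives $s_l=(i/2k)\int e^{-iklx}F_1\,dx$. For $x\ge1$, the first component of $r$ is $-k^{-1}\int_x^\infty\sin k(x'-x)\,F_1(x')\,dx'$, and similarly for $x\le-1$. Young's inequality gives, for large $|k|$,

$$|k|\big(|s|+\|r\|_{L^2_\alpha}\big)+\|r\|_{H^1_\alpha}\lesssim\|F\|_{L^2_\alpha}. \tag{10}$$

At $k=0$ the free operator has a one-dimensional kernel and range $\{\int F_1=0\}$.

The term $\mathcal V$ is compact, so $\mathcal A(k)$ is always Fredholm of index zero. A Neumann series preserves (10) for large $|k|$. By (S2), $\mathcal A(k)$ is therefore invertible on a strip around the real axis.

Set $E_j=e^{-ijkx}e_1+y$, where $y$ is the function represented by $-\mathcal A(k)^{-1}(\mathcal Ve^{-ijkx}e_1)$. Cauchy's estimates give (8). The functions $E_j(0)$ and $E_j(k)-\sum_lS_{jl}(k)E_l(-k)$ lie in the kernels of $\mathcal A(0)$ and $\mathcal A(-k)$, so they vanish. Constancy of the Wronskian $E_j^TE_l'-E_j'^TE_l$ gives $S^T=S$.

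Invertibility on the strip survives small perturbations. Together with the symmetry $\mathcal C$, this excludes eigenvalues from a fixed neighborhood of the two half-lines. For large $|\delta|$ the Born series gives

$$\|(\mathcal L-\delta)^{-1}\|_{L^1\to L^\infty}\lesssim|\delta|^{-1/2} \tag{11}$$

and excludes eigenvalues there. On the remaining compact set the total algebraic multiplicity stays equal to two. Since $L_+$ stays invertible, the chain $y_0,y_1$ exhausts it. ∎

For a scalar function $f$, put $\vec f=(f,f^\sharp)^T$ and $\underline f(x)=(f(x),f(-x))^T$. Let $\mathcal F$ be the unitary Fourier transform, and let $(\mathcal Sh)(k)=S(k)h(-k)$. For $f=(f_1,f_2)^T$, define $(Zf)_j=(2\pi)^{-1/2}[E_j(k),f]$. By Lemma 1,

$$Zf=(1+\mathcal S)\mathcal F(\chi\underline{f_1})+(2\pi)^{-1/2}\big([r_j,f]\big)_{j=\pm},\qquad \mathcal SZ=Z,\qquad Z\mathcal L=(\omega+k^2)Z. \tag{12}$$

In particular, $Z$ is bounded on $L^2$ and annihilates $y_0$ and $y_1$.

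**Lemma 2.** *Let $P_0$ be the Riesz projection of $\mathcal L$ at $0$. Then $I=P_0+P_++\mathcal CP_+\mathcal C$ on $L^2$, where*

$$P_+f=\sum_l\chi(lx)\,\big(\mathcal F^{-1}(Zf)_l\big)(lx)\,e_1+\frac1{\sqrt{2\pi}}\sum_j\int_0^\infty r_j(x,-k)(Zf)_j(k)\,dk. \tag{13}$$

*Proof.* Let $f\in C_c^\infty$ and $R(\delta)=(\mathcal L-\delta)^{-1}$. For $k>0$, the boundary values $y(\pm k)=R(\omega+k^2\pm i0)f$ are represented by $\mathcal A(\pm k)^{-1}\sigma_3f$. They stay bounded as $k\to0$.

Green's formula shows that $y(k)$ has coefficients $s_j=(i/2k)[E_j(k),f]$. Injectivity of $\mathcal A(-k)$ then gives
$$y(k)-y(-k)=\sum_js_jE_j(-k).$$

By (11) and the identity $\delta R(\delta)f=-f+R(\delta)\mathcal Lf$, we have $R(\delta)f=-f/\delta+O(|\delta|^{-3/2})$. Integrate $-R(\delta)f/2\pi i$ over a large circle and contract the contour onto the spectrum. The origin contributes $P_0f$. The positive half-line contributes
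$$\frac1{2\pi}\sum_j\int_0^\infty E_j(-k)[E_j(k),f]\,dk,$$
which equals (13) because $S^T=S$ and $\mathcal SZ=Z$. The negative half-line contributes $\mathcal CP_+\mathcal Cf$. By (8), all terms are bounded on $L^2$. ∎

### C. Linear decay estimates

For $t\ge1$, let $J=x+2it\partial_x$ and

$$\|f\|_{X_t}=\|f\|+\|Jf\|+t|f(0)|,\qquad \|f\|_{\rm loc}=\|e^{-\alpha\langle x\rangle/2}f\|_{H^1}.$$

The identity $Jf=2it\,e^{ix^2/4t}\partial_x(e^{-ix^2/4t}f)$ gives

$$t^{1/2}\|f\|_\infty+t\|\langle x\rangle^{-1}f\|_\infty+t\|\langle x\rangle^{-1}f'\|+t\|f\|_{\rm loc}\lesssim\|f\|_{X_t}\lesssim t\|f\|_\Sigma. \tag{14}$$

We use the factorization $\mathcal F^{-1}e^{-itk^2}=M\Lambda$ into the unitary operators

$$(Ma)(x)=(2it)^{-1/2}e^{ix^2/4t}a(x/2t),\qquad \Lambda=e^{iD^2/4t},\qquad D=-i\partial_k.$$

They satisfy $JM=iM\partial_k$. By the Cauchy–Schwarz inequality in Fourier space,

$$\|(\Lambda^{\pm1}-1)h\|_\infty\lesssim t^{-1/4}\|h'\|. \tag{15}$$

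Let $\mathcal H=\{h\in H^1(\mathbb R;\mathbb C^2):\mathcal Sh=h\}$. Its elements vanish at $k=0$, since $S(0)=-I$. Define

$$Z_tf=e^{itk^2}Z\vec f,\qquad \varrho_th=\frac1{\sqrt{2\pi}}\sum_j\int_0^\infty e^{-itk^2}r_j(\cdot,-k)h_j\,dk,$$

and the seminorm $\ell_t(h)=\|\varrho_th\|_{H^1_\alpha}+\|M\Lambda h\|_{\rm loc}$. Since $\mathcal C\vec f=\vec f$, Lemma 2 with $h=Z_tf$ reads

$$f=(P_0\vec f)_1+\sum_l\chi(lx)(M\Lambda h_l)(lx)+(\varrho_th)_1+(\varrho_th)_2^\sharp. \tag{16}$$

**Lemma 3.** *For $f\in\Sigma$, $h\in\mathcal H$ and $t,\tau\ge1$,*

$$\|Z_tf-(1+\mathcal S)\Lambda^{-1}M^{-1}(\chi\underline f)\|_{H^1}\lesssim t\|f\|_{\rm loc},\qquad \|Z_tf\|_{H^1}\lesssim\|f\|_{X_t}, \tag{17}$$

$$\ell_t(h)\lesssim t^{-1}\|h\|_{H^1},\qquad \int_\tau^{2\tau}\ell_t(h)^2dt\lesssim\tau^{-3/2}\|h\|_{H^1}^2. \tag{18}$$

*Proof.* By (8), both $[r_j,\vec f]$ and $[\partial_kr_j,\vec f]$ are $O(\langle k\rangle^{-1}\|f\|_{\rm loc})$. The equation for $r_j$ gives $k^2\sigma_3r_j=-r_j''+O(1)$ in $L^2_\alpha$. One integration by parts then yields $k^2|[r_j,\vec f]|\lesssim\|f\|_{\rm loc}$. With (12), this proves the first bound in (17). The second follows from $J(\chi f)=\chi Jf+2it\chi'f$ and (14).

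Now let $f=M\Lambda h$. Integrating the identity for $Jf$ from $x=0$ gives
$$\|f\|_{\rm loc}\lesssim|f(0)|+t^{-1}\|e^{-\alpha\langle x\rangle/4}Jf\|,\qquad Jf=i\mathcal F^{-1}(e^{-itk^2}h').$$
Also, $f(0)=(2\pi)^{-1/2}\int_0^\infty e^{-itk^2}(I+S(-k))h\,dk$. Thus $f(0)$ and $\varrho_th$ both have the form
$$\int_0^\infty e^{-itk^2}K(k)h\,dk=\frac1{2it}\int_0^\infty e^{-itk^2}G\,dk,\qquad G=\partial_k(k^{-1}Kh).$$
Here $K$ takes values in matrices or in $H^1_\alpha$, is bounded with its derivatives, and has $K(0)=0$. The boundary term vanishes because $h(0)=0$. Since $\|G\|_{L^1}+\|G\|_{L^2}\lesssim\|h\|_{H^1}$, the first bound in (18) follows.

For any Hilbert-space-valued $G$,
$$\int_\tau^{2\tau}\Big|\int_0^\infty e^{-itk^2}G\,dk\Big|^2dt\lesssim\tau^{1/2}\|G\|_{L^2}^2.$$
To see this, use the Cauchy–Schwarz inequality for $k<\tau^{-1/2}$ and Plancherel's theorem in the variable $k^2$ for $k>\tau^{-1/2}$. Apply it to the functions $G$ above and to $e^{-\alpha\langle x\rangle/4}e^{\pm ikx}h'(\pm k)$. This gives the second bound. ∎

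### D. Modulation and the profile equation

Write $\psi=e^{i\theta(t)}(\phi_{\omega(t)}+u)$, and impose $[y_0,\vec u]=[y_1,\vec u]=0$ at the frequency $\omega(t)$. These are two real conditions, equivalent to $P_0\vec u=0$. By (S1), $[y_0,y_1]=2\int\phi\,\partial_\omega\phi\,dx\ne0$. They therefore determine $\theta$ and $\omega$ as long as $\|u\|_{\rm loc}$ and $\omega-\omega_0$ are small. Equation (2) becomes

$$iu_t=Lu+g\phi_\omega^2u^\sharp+(\dot\theta-\omega)(\phi_\omega+u)-i\dot\omega\,\partial_\omega\phi_\omega+g\phi_\omega(u^2+2uu^\sharp)+gu^2u^\sharp. \tag{19}$$

Differentiate the constraints. The linear term drops out because $P_0\mathcal L\vec u=0$, and we obtain

$$|\dot\omega|+|\dot\theta-\omega|\lesssim\|u\|_{\rm loc}^2. \tag{20}$$

For $0\le t\le1$, the local theory gives $\|u\|_\Sigma+|\omega-\omega_0|\lesssim\varepsilon$. Let $\beta=1/100$ and $\eta=K_0\varepsilon$, where $K_0\ge1$ will be chosen large and $\varepsilon$ is so small that $\eta^2\le\varepsilon$. We assume

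$$\|u(t)\|_{X_t}\le\eta t^\beta\qquad(1\le t\le T) \tag{21}$$

and will improve this bound. All constants below are independent of $T$, $K_0$ and $\varepsilon$.

From now on, $\mathcal L$, $P_0$ and $Z$ are taken at the fixed frequency $\bar\omega=\omega(T)$. By (14) and (20),

$$d(t):=|\omega-\bar\omega|+|\dot\theta-\bar\omega|\lesssim\|u\|_{\rm loc}^2+\int_t^T\|u\|_{\rm loc}^2dt'\lesssim\eta^2t^{-1+2\beta}. \tag{22}$$

Put $v=e^{i\theta}u$, $h=e^{i\theta}Z_tu\in\mathcal H$ and $a=\Lambda h$. The constraints give $\|P_0\vec u\|_{H^1_\alpha}\lesssim d\,\|u\|_{\rm loc}$, so this term can be absorbed in (16). Hence

$$\|u\|_{X_t}\asymp\|h\|_{H^1},\qquad \|u\|_{\rm loc}+\Big\|v-\sum_l\chi(lx)(Ma_l)(lx)\Big\|_{H^1_\alpha}\lesssim\ell_t(h). \tag{23}$$

Write (19) as the linearized equation at $\bar\omega$, with the source $-igu^2u^\sharp+F$ added to $u_t$. Inspection of the terms gives $\|F\|_{X_t}\lesssim d\,\|u\|_{X_t}+t\|u\|_{\rm loc}^2$. Duhamel's formula and (12) show that $h$ is $C^1$ with values in $H^1$, and
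$$\dot h=i(\dot\theta-\bar\omega)h+e^{i\theta}Z_t(-igu^2u^\sharp+F).$$

For $z=(z_+,z_-)$, write $z^\flat=(z_-^*,z_+^*)$, and multiply such vectors componentwise. Then $\underline{v^2v^\sharp}=\underline v^{\,2}\underline v^{\,\flat}$ and $(Ma)^2(Ma)^\flat=M(a^2a^\flat)/2t$.

By (14), $\|u^2u^\sharp\|_{\rm loc}\lesssim\eta^3t^{-3+3\beta}$. By (18) and (23), $\underline v-Ma$ is $O(\eta t^{-1+\beta})$ in $H^1_\alpha(-1,\infty)$. Both $v$ and $Ma$ obey (14). So replacing $\underline v$ by $Ma$ in $\chi\underline v^{\,2}\underline v^{\,\flat}$ costs $O(\eta^3t^{-3+3\beta})$ in $\Sigma$. Estimate (17) now gives

$$i\dot h=\frac g{2t}(1+\mathcal S)\Lambda^{-1}\big(\chi(2tk)\,a^2a^\flat\big)+\mathcal R, \tag{24}$$

$$\|\mathcal R\|_{H^1}\lesssim\eta t^\beta d+t\|u\|_{\rm loc}^2+\eta^3t^{-2+3\beta}. \tag{25}$$

Since $h(0)=0$, (15) gives $|a|+|h|\lesssim\eta t^{-1/4+\beta}$ for $|k|\le1/2t$. Thus the term in which $\partial_k$ falls on the cutoff satisfies

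$$\|2t\chi'(2tk)\,a^2a^\flat\|\lesssim\eta^3t^{-1/4+3\beta}. \tag{26}$$

We obtain the crude bound

$$\|\dot h\|_{H^1}\lesssim\eta^2t^{-1+3\beta}. \tag{27}$$

This is enough to improve the remainder. On $[\tau,2\tau]\cap[1,T]$, write $h(t)=h(\tau)+\int_\tau^t\dot h$. Apply Minkowski's inequality and the second bound in (18), and sum over dyadic intervals. With (22), (23) and (25), this gives

$$\int_\tau^T\|u\|_{\rm loc}^2dt\lesssim\eta^2\tau^{-3/2+6\beta},\qquad \int_\tau^T\big(d+\|\mathcal R\|_{H^1}\big)dt\lesssim\eta^2\tau^{-2/5}. \tag{28}$$

Next define
$$n=\mathbf 1_{k>0}\,hh^\flat,\qquad q=\mathbf 1_{k>0}\,h^2.$$
Both are $O(\eta^2t^{2\beta})$ in $H^1$. By (15), they differ from $\chi(2tk)aa^\flat$ and $\chi(2tk)a^2$, respectively, by $O(\eta^2t^{-1/4+2\beta})$ uniformly.

The operator $\mathcal S$ maps functions supported in $k\ge0$ to functions supported in $k\le0$. Therefore (15) and (24) give, for $k>0$,

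$$i\dot h=\frac g{2t}nh+\mathcal R_1,\qquad \int_\tau^T\|\mathcal R_1\|_\infty dt\lesssim\eta^2\tau^{-1/4+3\beta}. \tag{29}$$

Since $n^\flat=n$, the leading terms cancel in $\partial_t(hh^\flat)$. Hence

$$\int_\tau^T\|\dot n\|_\infty dt\lesssim\eta^3\tau^{-1/5},\qquad \|n\|_\infty\lesssim\eta^2. \tag{30}$$

Introduce the integrating factor $m=\exp\big(\frac{ig}2\int_1^tn\,dt'/t'\big)$. Then $i\partial_t(mh)=m\mathcal R_1$ for $k>0$, and

$$m^\flat=m^{-1},\qquad \|m^{\pm1}\|_\infty\lesssim t^{C\eta^2},\qquad \|m'\|\lesssim t^{3\beta},\qquad \|m^2q\|_\infty\lesssim\eta^2. \tag{31}$$

### E. Renormalized energy estimate

Call a term $\mathcal E$ negligible if $\int_1^Tt^\beta\|\mathcal E\|dt\lesssim\eta^2$. The symbol $\mathcal E$ denotes any such term. Put $b=\partial_kh$. Equations (24), (26), (28) and (30) give, with errors measured in $L^2$,

$$\dot h=O(\eta^2t^{-1}\|h\|)+\mathcal E, \tag{32}$$

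$$i\dot b=\frac g{2t}(1-\mathcal S)\Lambda^{-1}\big(2n\Lambda b+q\Lambda^{-1}b^\flat\big)+O(\eta^2t^{-1}\|h\|)+\mathcal E. \tag{33}$$

For the local NLS equation, $q$ is bounded and Gronwall's inequality ends the argument. Here $q$ may grow like a power of $t$. We remove it by a normal form at high frequencies and by the weight $m$ at low frequencies.

**Lemma 4.** *Under (21), $\|h(t)\|_{H^1}\lesssim\varepsilon\,t^{C\eta^2}(1+\log t)$.*

*Proof.* Let $\zeta$ be smooth and even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$N=t^{3/5},\qquad \Pi_j=\zeta\big(D/(jN)\big),\qquad j=1,2,4.$$
These operators commute with $\flat$ and with the reflection $k\to-k$.

For a bounded Lipschitz symbol $p$ and $f\in H^1$, the inequalities of Young and Cauchy–Schwarz give
$$\|p(D)f-fp(D)\|_{L^2\to L^2}\lesssim\int|\hat f(\lambda)|\min\big(\|p\|_\infty,|\lambda|\,\|p'\|_\infty\big)d\lambda\lesssim\big(\|p\|_\infty\|p'\|_\infty\big)^{1/2}\|f'\|.$$
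For $|c|\le2$, the symbol of $\Pi_j\Lambda^c$ has derivative $O(N^{-1}+N/t)=O(t^{-2/5})$. Therefore

$$\|\Pi_j\Lambda^cf-f\,\Pi_j\Lambda^c\|_{L^2\to L^2}\lesssim t^{-1/5}\|f'\|. \tag{34}$$

So commuting these operators with $n$, $q$ or $S-\sigma_1$ in (33) produces only negligible terms.

*High frequencies.* For $b_H=(1-\Pi_1)b$, we get
$$\dot b_H=-\dot\Pi_1b-\frac{ig}{2t}(1-\mathcal S)\Lambda^{-1}q\Lambda^{-1}b_H^\flat+O\big(\eta^2t^{-1}(\|b_H\|+\|h\|)\big)+\mathcal E.$$
Define $B$ by
$$\hat B(\lambda)=\frac1{\sqrt{2\pi}}\int\frac{4t\,e^{-i(\lambda^2+\lambda'^2)/4t}}{i(\lambda^2+\lambda'^2)}\,\hat q(\lambda-\lambda')\,\widehat{b_H^\flat}(\lambda')\,d\lambda'.$$
On the support of the integrand, $|\lambda'|\ge N$. Hence
$$\|B\|\lesssim tN^{-2}\|q\|_{H^1}\|b\|\lesssim\eta^3t^{-1/5+3\beta}.$$
In $\dot B$, the derivative of the exponential gives exactly $t^{-1}\Lambda^{-1}q\Lambda^{-1}b_H^\flat$. By (27), the other terms are $O(\eta^3t^{-6/5+5\beta})$, which is negligible. Thus $\tilde b=b_H+\frac{ig}2(1-\mathcal S)B$ satisfies
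$$\partial_t\tilde b=-\dot\Pi_1b+O\big(\eta^2t^{-1}(\|\tilde b\|+\|h\|)\big)+\mathcal E.$$

The symbols of $\dot\Pi_1$ and $1-\Pi_1$ are nonnegative. Therefore
$$-\mathrm{Re}\langle\tilde b,\dot\Pi_1b\rangle\le Ct^{-1}\|B\|\,\|b\|\lesssim\eta^4t^{-6/5+4\beta}.$$
Let $Y=(\|\tilde b\|^2+\|h\|^2+\varepsilon^2)^{1/2}$. Using (32) and $Y\ge\eta^2$, we find that $\dot Y$ is at most $C\eta^2Y/t$ plus a function with integral $O(\eta^2)$. Hence

$$\|h\|+\|b_H\|\lesssim\varepsilon t^{C\eta^2}. \tag{35}$$

*Low frequencies.* Let $b_L=\Pi_2b$. The supports of the symbols give $\|b-b_L\|+t\|\dot\Pi_2b\|\lesssim\|b_H\|$. Apply $\Pi_2$ to (33) and use (34). Since $n$ and $q$ vanish for $k<0$, the terms containing $\mathcal S$ then vanish for $k>0$. On that half-line,
$$i\dot b_L=\frac g{2t}\big(2nb_L+q\Lambda^{-2}b_L^\flat\big)+O(\varepsilon t^{-1+C\eta^2})+\mathcal E.$$
So $z=\mathbf 1_{k>0}\,mb_L$ satisfies
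$$i\dot z=\frac g{2t}\big(nz+mq\Lambda^{-2}b_L^\flat\big)+O(\varepsilon t^{-1+C\eta^2})+m\mathcal E.$$

We have $b_L=\Pi_4b_L$, and $m^\flat=m^{-1}$ gives $mq\,b_L^\flat=m^2q\,z^\flat$. By (31) and (34),
$$mq\Lambda^{-2}b_L^\flat=\Pi_4\Lambda^{-2}(m^2q\,z^\flat)+O(\eta^3t^{-1/5+6\beta}).$$
The first term on the right is $O(\eta^2\|z\|)$, again by (31). Gronwall's inequality yields $\|z\|\lesssim\varepsilon t^{C\eta^2}(1+\log t)$.

With (31) and (35), this bounds $b$ for $k>0$. The relation $h=\mathcal Sh$ bounds it for $k<0$. ∎

Lemma 4 and (23) give $\|u\|_{X_t}\le C_0\varepsilon t^\beta$, with $C_0$ independent of $K_0$. Choose $K_0=2C_0$. By continuity and the continuation criterion, the solution is global and (21) holds for all $t\ge1$.

### F. Long-time behavior and growth of the power

By (20), $\omega(t)$ has a limit $\omega_\infty$. The preceding estimates now apply with $T=\infty$ and $\bar\omega=\omega_\infty$. In particular, (28) shows that $\theta-\omega_\infty t$ converges.

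By (30), $n=n_\infty+O(\varepsilon^3t^{-1/5})$. Hence $m\,t^{-ign_\infty/2}$ converges at the same rate to a function close to $1$. Also $mh$ converges, by (29) and (31). Thus there is a function $c$ such that

$$t^{ign_\infty/2}\,h(t,k)=c(k)+O(\varepsilon^2t^{-1/5})\qquad(k\ge0,\ t\ge1). \tag{36}$$

This function is continuous, is $O(\varepsilon)$, and vanishes at $0$ and at infinity. It satisfies $cc^\flat=n_\infty$. Put $A(\pm k)=c_\pm(k)$ for $k\ge0$. Equations (15), (22), (23) and (36) give (5), and with it the first part of (6).

Next, (19) and (20) give
$$\frac d{dt}\|u\|^2=2g\int\mathrm{Im}(vv^\sharp)|u|^2dx+O(\|u\|_{\rm loc}^2).$$
By (5), $g\,\mathrm{Im}(vv^\sharp)\le\nu/t+Ct^{-8/7}$. Hence $\|u\|^2\lesssim t^{2\nu}$.

Conversely, let $0<\nu'<\nu$. The function $\frac g2\mathrm{Im}[A(\xi)A^*(-\xi)]$ is odd. It therefore exceeds $\nu'$ on some interval, where $|A|$ is bounded below. Integrating the squared modulus in (5) over that range of $\xi$ gives $\|u\|^2\ge c't^{2\nu'}$ for large $t$, with $c'>0$. Since $P=\|\phi_{\omega_\infty}\|^2+\|u\|^2+o(1)$, the second part of (6) follows.

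Finally, let $\psi(0)=\phi+\varepsilon f$, and take $\mathcal L$ and $Z$ at $\omega_0$. Smoothness of the flow gives $\vec u(1)=\varepsilon e^{-i\mathcal L}\vec f+O(\varepsilon^2)$ in $\Sigma$, up to root vectors of size $O(\varepsilon)$. The states $E_j(\cdot,1)\in L^\infty$ depend smoothly on $\omega$. Using (12) and (36) at $t=1$, we get $c(1)=\varepsilon(Z\vec f)(1)+O(\varepsilon^2)$. Thus
$$\nu\ge\tfrac12\varepsilon^2|\mathcal Q(f)|-O(\varepsilon^3),\qquad \mathcal Q(f)=\mathrm{Im}\big[(Z\vec f)_+(1)\,(Z\vec f)_-^*(1)\big].$$

The function $\mathcal Q$ is a continuous real quadratic form on $\Sigma$. To see that it is not zero, take $f=R^{-1}e^{i|x|}f_0(x/R)$ with $f_0\in C_c^\infty(\mathbb R\setminus\{0\})$. As $R\to\infty$,
$$(Z\vec f)_\pm(1)\to(2\pi)^{-1/2}\int_{\pm x>0}f_0\,dx,$$
and these two numbers can be chosen freely. So $\{\mathcal Q\ne0\}$ is open and dense. This completes the proof of Theorem 1. ∎

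### G. Perturbations that are not localized

The weight in the norm of $\Sigma$ cannot be dropped, whatever the spectrum of $\mathcal L$.

**Proposition 1.** *Let $\phi$ be any soliton of Eq. (2), with $g=\pm1$. For all $\varepsilon,C_1>0$ there is a solution with $\|\psi(0)-\phi\|_{H^1}<\varepsilon$ and $\|\psi(t_1)\|_\infty>C_1$ at some $t_1>0$.*

*Proof.* By Theorem 2 of Ref. [5], Eq. (1) with $g=-1$ has an $H^1$ solution $\Psi$ with $\|\Psi(0)\|_{H^1}<\varepsilon/2$ whose modulus at $x=0$ tends to infinity in finite time. Choose $t_1$ before that time so that this modulus exceeds $C_1+1$.

Insert
$$e^{i\omega t}\phi(x)+\Psi(x-R,t)-g\,\Psi(x+R,t)$$
into Eq. (2). Since $g^2=1$, every remaining term contains factors with different centers among $0$, $R$ and $-R$. The residual therefore tends to zero in $C([0,t_1];H^1)$ as $R\to\infty$. By Gronwall's inequality, the exact solution with the same initial value exists on $[0,t_1]$ for large $R$ and is $o(1)$-close in $H^1$. ∎

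## III. Stable nonlinear modes with the generalized Scarf-II potential

Let $\vartheta(x)=\arctan(\sinh x)$ and $\varphi=\mathrm{sech}\,x\,e^{iw\vartheta}$. The generalized Scarf-II potential and the exact soliton of Ref. [4] are

$$U=U_0-g\rho^2\varphi^2,\qquad U_0=-(w^2+2)\,\mathrm{sech}^2x-3iw\,\mathrm{sech}\,x\tanh x,\qquad \phi=\rho\varphi, \tag{37}$$

with $\omega=1$. Here $\rho>0$ is the amplitude and $w\in\mathbb R$ measures the gain and loss. With $H_0=-\partial_x^2+U_0$, we have $L_-=H_0+1$ and $L_+=L_-+2g\rho^2\varphi^2$.

**Theorem 2.** *Let $g=1$. The parameters $(w,\rho)$ for which (37) satisfies (S1) and (S2) form an open set. For suitable positive functions $w_0$ and $\rho_0$, this set contains*

1. *all $(w,\rho)$ with $\rho>0$ and $|w|<w_0(\rho)$;*
2. *all $(w,\rho)$ with $|w|<1/2$ and $0<\rho<\rho_0(w)$.*

*All conclusions of Theorem 1 hold for these solitons.*

Openness follows from Lemma 1. We treat the two regions in turn.

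### A. Arbitrary amplitude and weak gain and loss

By openness, it suffices to take $w=0$. We use a conjugation of the kind found in Ref. [17]. Let $\mathcal D=\partial_x+\tanh x$, so that $L_-=\mathcal D^\dagger\mathcal D$ and $\mathcal D\mathcal D^\dagger=1-\partial_x^2$.

Then $L_+>0$ and $\int\phi L_+^{-1}\phi\,dx>0$. So the zero eigenvalue has the multiplicities required in (S1).

Suppose that $\mathcal Ly=\delta y$, with $\delta\ne0$ and $y=(F,G)^T\neq0$. Then
$$L_-(F-G)=\delta(F+G),\qquad L_+(F+G)=\delta(F-G).$$
The function $f=\mathcal D(F-G)$ is therefore nonzero, and $\mathcal DL_+\mathcal D^\dagger f=\delta^2f$. Explicitly,

$$(1-\partial_x^2)^2f-2\rho^2\,\mathrm{sech}\,x\,(f\,\mathrm{sech}\,x)''=\delta^2f. \tag{38}$$

*Isolated eigenvalues and thresholds.* If $y\in L^2$, multiplication by $f^*$ and integration give
$$\|f''\|^2+2\|f'\|^2+2\rho^2\|(f\,\mathrm{sech}\,x)'\|^2=(\delta^2-1)\|f\|^2.$$
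Thus $\delta^2>1$, which proves (S1).

For a solution as in (S2) with $k=0$, we have $\delta=1$, and $f$ is bounded with exponentially decaying derivatives. The same integration gives $f'=(f\,\mathrm{sech}\,x)'=0$. Hence $f=0$, a contradiction.

*The continuous spectrum.* Let $y$ be as in (S2), with $k\ne0$ and $\delta=1+k^2$. Since $\mathcal V$ is real and symmetric, $\mathrm{Im}(y^\dagger y')$ is constant. Its limits are $k|s_+|^2$ and $-k|s_-|^2$, so $s_\pm=0$ and $y$ decays exponentially. Equation (38) is invariant under reflection, so we may take $f$ even or odd.

We exclude this by a positivity argument, in the spirit of Perelman's argument reproduced in Ref. [14]. The characteristic exponents of (38) at infinity are $\pm ik$ and $\pm\kappa$, where $\kappa^2=1+\delta$. The solutions that decay at $-\infty$ thus form a one-dimensional space. After normalization, $f$ is real and $f\sim e^{\kappa x}$ there, together with its derivatives.

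With $p=f''-f$, Eq. (38) becomes
$$f''=f+p,\qquad p''=p+\delta^2f+2\rho^2\,\mathrm{sech}^2x\,\big(p-2f'\tanh x+2f\tanh^2x\big).$$
Near $-\infty$, the functions $f,f',p,p'$ are positive. For $x\le0$ all coefficients on the right are nonnegative, so these functions stay positive up to $x=0$. Then $f(0)>0$ and $f'(0)>0$, which contradicts the parity of $f$. This proves (S2).

### B. Small amplitude and $|w|<1/2$

The known transmission coefficient of the Scarf-II potential [18] gives the Wronskian of the Jost solutions of $H_0$:

$$\mathcal W(k)=-2ik\,\frac{k-i}{k+i}\,\frac{\Gamma(\frac12-ik)^2}{\Gamma(\frac12+w-ik)\,\Gamma(\frac12-w-ik)}. \tag{39}$$

For $|w|<1/2$, its only zeros in $\mathrm{Im}\,k\ge0$ are the simple zeros $k=i$ and $k=0$. The first corresponds to the eigenfunction $\varphi$. The second corresponds to the bounded solution
$$\Phi=e^{iw\vartheta}(\tanh x-2iw\,\mathrm{sech}\,x),\qquad H_0\Phi=0,\qquad \Phi(\pm\infty)=\pm e^{\pm i\pi w/2}.$$

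At $\rho=0$ we have $\mathcal L=\sigma_3(H_0+1)$. Its only eigenvalue is $0$, with algebraic multiplicity two. The operator $\mathcal A(k)$ in (9) is invertible for real $k\ne0$, and the kernel of $\mathcal A(0)$ is spanned by $\Phi e_1$.

By the perturbation argument in Lemma 1, two facts remain to be shown for small $\rho>0$. First, $L_+$ is invertible. Second, $\mathcal A(k)$ is injective for $\mathrm{Im}\,k\ge0$ in a fixed neighborhood of $k=0$.

Let $C_j(\lambda)=\int_{-\pi/2}^{\pi/2}\cos^j\vartheta\,e^{i\lambda\vartheta}d\vartheta$. Then
$$C_1(\lambda)=\frac{2\cos(\pi\lambda/2)}{1-\lambda^2},\qquad C_3(\lambda)=\frac{6\,C_1(\lambda)}{9-\lambda^2},$$
and both are positive for $|\lambda|<3$. The substitution $\mathrm{sech}\,x=\cos\vartheta$, $\tanh x=\sin\vartheta$ gives $\int\varphi^2dx=C_1(2w)$, $\int\varphi^4dx=C_3(4w)$, and

$$I:=\int\varphi^2\Phi^2dx=C_1(4w)-\Big(1-\frac{4w^2}3\Big)C_3(4w)=\frac{3-8w^2}{9-16w^2}\,C_1(4w)>0. \tag{40}$$

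The small eigenvalue of $L_+$ is $2\rho^2C_3(4w)/C_1(2w)+O(\rho^4)$, which is nonzero. This is the first fact.

If the second fact failed, there would be kernel elements $(r,s)$ along a sequence $(k,\rho)\to(0,0)$ with $\mathrm{Im}\,k\ge0$ and $\rho>0$. By the Fredholm property, we may normalize them to converge to the element representing $\Phi e_1$.

Integrate the first component of $\mathcal A(k)(r,s)=0$ against $\Phi$. This functional annihilates the range of the limiting operator. The term linear in $k$ has limiting coefficient
$$\int\Phi\,H_0\Big(\sum_l\Phi(l\infty)\chi(lx)\,ilx\Big)dx=-i\sum_l\Phi(l\infty)^2=-2i\cos\pi w.$$
The term linear in $\rho^2$ has limiting coefficient $I$. Therefore
$$k\big(-2i\cos\pi w+o(1)\big)+\rho^2\big(I+o(1)\big)=0.$$
It follows that $k/\rho^2\to-iI/(2\cos\pi w)$. This number lies in the open lower half-plane, a contradiction. Theorem 2 is proved. ∎

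## IV. Conclusions

We have proved that solitons of the NNLS equation with an exponentially decaying 𝒫𝒯-symmetric potential are asymptotically stable in the uniform norm under conditions (S1) and (S2). The perturbation needs no symmetry or analyticity, only smallness in $\Sigma$. The conditions hold for an open set of the defocusing Scarf-II solitons of Ref. [4], including solitons of arbitrarily large amplitude.

Both choices of norm matter. Generic localized perturbations make the power unbounded, so these solitons are not orbitally stable in $L^2$. Perturbations that are small only in $H^1$ can reach arbitrarily large amplitude near any soliton.

The thresholds $w_0(\rho)$ and $\rho_0(w)$ are not explicit. Theorem 1 does not cover solitons with internal modes, or the nondecaying Rosen-Morse and periodic potentials. In particular, for the oscillating self-focusing example $w=\rho=1$ of Ref. [4], Proposition 1 gives instability in $H^1$, while its behavior under localized perturbations is not settled here.

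## References

1. C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).
2. Z. H. Musslimani, K. G. Makris, R. El-Ganainy, and D. N. Christodoulides, Phys. Rev. Lett. **100**, 030402 (2008); V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).
3. M. J. Ablowitz and Z. H. Musslimani, Phys. Rev. Lett. **110**, 064105 (2013).
4. Z. Wen and Z. Yan, Chaos **27**, 053105 (2017); arXiv:1705.09401.
5. F. Genoud, "Instability of an integrable nonlocal NLS," arXiv:1612.03139.
6. H. Takaoka and T. Tamaki, "Large-time existence results for the nonlocal NLS around ground state solutions," arXiv:2407.09784.
7. Y. Zhao and E. Fan, Stud. Appl. Math. **152**, 111 (2024); H. Takaoka, arXiv:2607.11502.
8. Ya. Rybalko and D. Shepelsky, J. Math. Phys. **60**, 031504 (2019); arXiv:1710.07961.
9. G. Li, Y. Yang, and E. Fan, arXiv:2110.05907.
10. S. Masaki, J. Segata, and K. Uriya, "Small-data global existence and polynomial $L^2$ growth for an integrable cubic Schrödinger system," arXiv:2612.12237; see also N. Kita, S. Masaki, J. Segata, and K. Uriya, arXiv:2205.02651.
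11. V. S. Buslaev and G. S. Perelman, St. Petersburg Math. J. **4**, 1111 (1993).
12. G. Chen, arXiv:2106.10106.
13. C. Collot and P. Germain, arXiv:2306.03668.
14. J. Krieger and W. Schlag, J. Amer. Math. Soc. **19**, 815 (2006).
15. N. Hayashi and P. I. Naumkin, Amer. J. Math. **120**, 369 (1998).
16. J. Shatah, Comm. Pure Appl. Math. **38**, 685 (1985).
17. S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).
18. A. Khare and U. P. Sukhatme, J. Phys. A **21**, L501 (1988); G. Lévai, F. Cannata, and A. Ventura, J. Phys. A **34**, 839 (2001).
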